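\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fh{\mathfrak{h}^1}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\wx{\langle x\rangle}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}

\begin{document}

\title[Hardy spaces and Gaussian Riesz transforms]
{The Hardy spaces defined by the Riesz transforms \\ of the Ornstein--Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
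Let $\ga$ be the Gaussian measure on $\BR^d$ and $\cL$ the Ornstein--Uhlenbeck operator. We prove that $f$ and $\nabla\cL^{-1/2}f$ are both in $L^1(\ga)$ if and only if $f$ is in the local Hardy space $\fh(\ga)$ and $|x|(\cL+1)^{-1/2}f$ is in $L^1(\ga)$. We decompose these functions into non-local atoms, and show that atoms supported in admissible balls cannot suffice. Similar two-sided estimates are proved for the other first-order Riesz transforms and for mixed transforms of every order. As a consequence, the endpoint theorem of Mauceri, Meda and Sj\"ogren is extended to all orders, with the exact rate of growth on atoms in each unbounded case.
\end{abstract}

\maketitle

\section{Introduction}

We write $\ga$ both for the function $\pi^{-d/2}\e^{-|x|^2}$ on $\BR^d$ and for the measure with this density. The formal adjoint of $\partial_i$ in $L^2(\ga)$ is $\partial_i^*=2x_i-\partial_i$, and the Ornstein--Uhlenbeck operator is
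\[
\cL=-\frac12\Delta+x\cdot\nabla=\frac12\sum_{i=1}^d\partial_i^*\partial_i=\sum_{j=0}^\infty j\,\cP_j .
\]
Here $\cP_j$ projects onto the span of the Hermite polynomials of degree $j$. Put $M(j)=j^{-1/2}$ for integers $j\ge1$ and $M(j)=0$ for $j\le0$. There are four families of first-order Riesz transforms,
\[
R_i=\partial_iM(\cL),\qquad S_i=M(\cL)\partial_i,\qquad
R_i^*=M(\cL)\partial_i^*,\qquad S_i^*=\partial_i^*M(\cL).
\]
They are bounded on $L^r(\ga)$ for $1<r<\infty$ \cite{Me}. The $R_i$ are of weak type $(1,1)$ \cite{FGS}, with a constant now known to be independent of $d$; see \cite{GM} and the references there. Our concern is with estimates into $L^1(\ga)$.

Mauceri and Meda \cite{MM} introduced an atomic Hardy space $H^1(\ga)$, with dual $BMO(\ga)$. Mauceri, Meda and Sj\"ogren \cite{MMS1} proved that $R_i^*$ and $S_i^*$ always map $H^1(\ga)$ into $L^1(\ga)$, whereas $R_i$ and $S_i$ do so if and only if $d=1$. So the Riesz transform characterisation of the Euclidean Hardy space \cite{FS} does not carry over to $H^1(\ga)$, and one would like to know what the space
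\begin{equation}\label{HR}
\{f\in L^1(\ga):\ R_if\in L^1(\ga),\ i=1,\dots,d\}
\end{equation}
is.

Later work has given sufficient conditions. Bruno \cite{Br} found an atomic subspace of $H^1(\ga)$ which is contained in \eqref{HR}. Berra, Dalmasso and Scotto \cite{BDS} found smaller atomic spaces which serve for $\nabla^k\cL^{-k/2}$, and proved that $\partial^{*\alpha}(\cL+1)^{-|\alpha|/2}$ maps $H^1(\ga)$ into $L^1(\ga)$. Portal \cite{Po} studied a Hardy space defined by a maximal function and stated that the $R_i$ map it into $L^1(\ga)$; see, however, Remark~\ref{r:Portal}. For the Laplacian with constant drift, Bui and Ly \cite{BL} have recently constructed an atomic space on which the Riesz transforms are bounded, and shown that they do not characterise it.

In this paper we identify \eqref{HR} in every dimension. It consists of the functions $f$ in the Goldberg-type space $\fh(\ga)$ of \cite{CMM} for which $|x|(\cL+1)^{-1/2}f$ is integrable. Equivalently, it is generated by the functions $(\cL+1)^{1/2}b$, where $b$ is a normalised bump in an admissible ball. It is strictly larger than Bruno's space. Necessary and sufficient conditions of the same kind hold for transforms of any order, formed with any mixture of the $\partial_i$ and the $\partial_i^*$. These conditions involve no singular integrals, and they allow us to compute the size of the transforms on atoms. In this way we recover the theorem of \cite{MMS1}, make it quantitative and extend it to all orders. In dimension one we also obtain Riesz transform characterisations of $\fh(\ga)$ and $H^1(\ga)$.

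The closest precedent concerns Riemannian manifolds with bounded geometry and spectral gap. There Meda and Veronelli \cite{MV} and Martini, Meda, Vallarino and Veronelli \cite{MMVV} described the analogue of \eqref{HR} in terms of a local Hardy space, and on rank one symmetric spaces it has no atomic decomposition \cite{MMV,MMVV}. Our first-order results are Gaussian counterparts of these. Since the drift of $\cL$ is unbounded, the local scale now varies from point to point, and this produces the weight $|x|$. Localisation to admissible balls is a standard device (see \cite{GMST,MMS2}), and our bumps are versions of the Hardy--Sobolev atoms of Strichartz \cite{Str}.

After the preliminaries in Section~\ref{s:prel}, the results are stated in Section~\ref{s:res}. The estimate on which they rest is proved in Section~\ref{s:key}, and the proofs are completed in Sections~\ref{s:char}--\ref{s:unb}.

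\section{Preliminaries}\label{s:prel}

The norm of $L^r(\ga)$ is $\norm{\cdot}{r}$. Spaces written without $\ga$, such as $L^1$ and $W^{k,2}$, refer to Lebesgue measure. The constants $c>0$, and those implicit in $\lesssim$ and $\sim$, depend only on $d$ and on the orders of the operators and weights involved. The norm of a distribution is $\infty$ if it does not belong to the space in question.

Let $m(x)=\min(1,1/|x|)$ and $\wx=2+|x|\sim1/m(x)$. Since $1/m$ is $1$-Lipschitz,
\begin{equation}\label{slow}
m(x)\le(1+|x-y|)\,m(y).
\end{equation}
A closed ball $B$ with centre $c_B$ and radius $r_B$ is \emph{admissible} if $r_B\le m(c_B)$, and \emph{maximal} if $r_B=m(c_B)$. On a fixed dilate of an admissible ball, $m$ and $\ga$ are constant up to bounded factors.

An \emph{atom} in the admissible ball $B$ is a function $a$ supported in $B$ with $\norm a2\le\ga(B)^{-1/2}$ and $\int a\wrt\ga=0$. For a \emph{global atom}, $B$ must be maximal and the last condition is dropped. The atoms and the constant $1$ generate $H^1(\ga)$, by sums with summable coefficients; bounded atoms give the same space \cite{MMS2}. Adding the global atoms, one gets $\fh(\ga)$ \cite{CMM}. Both spaces contain $L^2(\ga)$ \cite{MMS2}.

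By Vitali's lemma, we can fix maximal balls $B_\nu=B(c_\nu,m_\nu)$ such that the $\frac12B_\nu$ cover $\BR^d$ and the $\frac1{10}B_\nu$ are disjoint. For each $K$, the balls $KB_\nu$ have bounded overlap. Let $(\chi_\nu)$ be a partition of unity with $\chi_\nu$ supported in $\frac34B_\nu$ and $|\nabla^j\chi_\nu|\lesssim m_\nu^{-j}$. For a function or distribution $w$, we set
\[
w_\nu(z)=m_\nu^d\,(\chi_\nu w)(c_\nu+m_\nu z).
\]
Leibniz' rule shows that
\begin{equation}\label{locW}
\sum_\nu m_\nu^{-q}\norm{w_\nu}{W^{q,1}}\sim\sum_{j=0}^q\norm{\wx^{q-j}\nabla^jw}{L^1}.
\end{equation}

Let $h^1$ be Goldberg's local Hardy space on $\BR^d$, and let $\Lambda=(1-\Delta/2)^{1/2}$. An \emph{operator of order} $\mu$ will mean a pseudodifferential operator with symbol in $S^\mu_{1,0}$; for their calculus, see \cite[Chapter VI]{St}. We use the following classical facts \cite{G}. Operators of order $0$ are bounded on $h^1$, with norms controlled by finitely many seminorms of the symbol. Further,
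\begin{equation}\label{Gold}
\norm w{h^1}\sim\norm w{L^1}+\norm{\nabla\Lambda^{-1}w}{L^1}.
\end{equation}
(Goldberg's local Riesz transforms differ from multiples of $\partial_i\Lambda^{-1}$ by convolutions with integrable kernels.) Operators of order $-1$ are bounded on $L^1$, and so by \eqref{Gold} they map $L^1$ into $h^1$. Writing $\Lambda^q=\Lambda^{-q-2}\Lambda^{2q+2}=\sum_{|\beta|\le q+1}E_\beta\partial^\beta$ with $E_\beta$ of order $-1$, we deduce that
\begin{equation}\label{Sob}
\norm{\Lambda^qw}{h^1}\lesssim\norm w{W^{q+1,1}},\qquad q=0,1,\dots
\end{equation}

The next lemma is close to arguments in \cite{MMS2}.

\begin{lemma}\label{l:loc}
For $f\in L^1(\ga)$,
\[
\norm f{\fh}\sim\sum_\nu\norm{(\ga f)_\nu}{h^1}
\qquad\text{and}\qquad
\norm f{H^1(\ga)}\lesssim\norm f{\fh}+\norm{\wx^2f}1 .
\]
\end{lemma}

\begin{proof}
The support of an atom or global atom $a$ meets boundedly many $B_\nu$. For these $\nu$, the function $m_\nu^d(\ga a)(c_\nu+m_\nu z)$ is a bounded multiple of an $L^2$-atom of $h^1$, and multiplication by the rescaled $\chi_\nu$ is uniformly bounded on $h^1$. For $f=1$, the $\nu$th term is $O(\ga(B_\nu))$. So the sum is $\lesssim\norm f{\fh}$.

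Conversely, subtract from $(\ga f)_\nu$ the multiple of the characteristic function of $B(0,1)$ with the same integral. What remains is in $H^1(\BR^d)$, with norm $\lesssim\norm{(\ga f)_\nu}{h^1}$, and it can be decomposed into atoms supported in $B(0,2)$ \cite[Lemma 2.1]{MMS2}. The space $H^1(\ga)$ is unchanged if the admissible radii are multiplied by a constant \cite{MM}. Hence $\chi_\nu f=F_\nu+\la_\nu a_\nu$, where $\norm{F_\nu}{H^1(\ga)}\lesssim\norm{(\ga f)_\nu}{h^1}$, $|\la_\nu|\lesssim\norm{\chi_\nu f}1$, and $a_\nu$ is a global atom in $B_\nu$ bounded by $\ga(B_\nu)^{-1}$. Moreover, $\norm{a_\nu}{H^1(\ga)}\lesssim\langle c_\nu\rangle^2$ by \cite[Lemma 4.1]{MMS2}. Both assertions follow on summing over $\nu$.
\end{proof}

We shall often conjugate by the density $\ga$. This turns $\partial_i^*$ into $-\partial_i$ and $\partial_i$ into $\partial_i+2x_i$. By Mehler's formula, $\ga\,\e^{-t\cL}f=P_t(\ga f)$, where $P_t$ has the kernel
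\[
G_t(x,y)=(\pi s_t^2)^{-d/2}\exp\bigl(-|x-\e^{-t}y|^2/s_t^2\bigr),\qquad
s_t=\sqrt{1-\e^{-2t}}\sim\min(1,\sqrt t),
\]
with respect to Lebesgue measure. Note that $\nabla_yG_t=-\e^{-t}\nabla_xG_t$, so that $\partial_iP_t=\e^tP_t\partial_i$. Also
\begin{equation}\label{Pt}
\int\wx^l\,|\nabla_x^jG_t(x,y)|\wrt x\lesssim s_t^{-j}\langle y\rangle^l,\qquad j,l\ge0.
\end{equation}
From $(\nabla_x+2x)G_t=2\e^{-t}\bigl(y-\e^{-t}s_t^{-2}(x-\e^{-t}y)\bigr)G_t$ we get
\begin{equation}\label{grad}
\norm{\nabla\e^{-t\cL}f}1\lesssim\e^{-t}s_t^{-1}\norm{\wx f}1 .
\end{equation}

Let $J=(\cL+1)^{-1/2}$. Set $\kappa_k(t)=t^{k/2-1}/\Gamma(k/2)$ for $t>0$ and $\kappa_k(t)=0$ for $t\le0$. Then
\[
J^k=\int_0^\infty\kappa_k(t)\,\e^{-t}\e^{-t\cL}\wrt t
\]
is a contraction on $L^1(\ga)$. It is injective there, since $J^2$ is a resolvent. By \eqref{Pt},
\begin{equation}\label{lower}
\norm{\nabla^j(\ga J^kf)}{L^1}\lesssim\norm f1,\qquad 0\le j<k.
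\end{equation}
We also note that
\begin{equation}\label{mult}
\Bigl(\frac{\cL+a}{\cL+b}\Bigr)^{\sigma}\ \text{ is bounded on $L^1(\ga)$ for all $a,b>0$ and $\sigma\in\BR$.}
\end{equation}
Indeed, if $|a-b|<b$ one can expand in powers of $(a-b)(\cL+b)^{-1}$, and the general case follows by composition.

The commutation rules $\partial_iF(\cL)=F(\cL+1)\partial_i$ and $F(\cL)\partial_i^*=\partial_i^*F(\cL+1)$ give
\begin{equation}\label{comm}
S_i=\partial_iM(\cL-1),\qquad R_i^*=\partial_i^*J,\qquad
\nabla^kM(\cL)^k=\Bigl(\frac{\cL+k+1}{\cL+k}\Bigr)^{k/2}\nabla^kJ^k .
\end{equation}
If $\varphi$ is a Schwartz function, so is $\e^{-t\cL}\varphi$, and both $(1+\e^{-t}|x|)^2\,\e^{-t\cL}\varphi$ and $\nabla\e^{-t\cL}\varphi$ are bounded uniformly in $t$. It follows that $R_i^*\varphi=(2x_i-\partial_i)J\varphi$ is bounded. For $f\in L^1(\ga)$, we can therefore define $\ga R_if$ as the tempered distribution $\varphi\mapsto\int f\,R_i^*\varphi\wrt\ga$. This gives a meaning to \eqref{HR}.

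Finally, we need two inequalities of Hardy type.

\begin{lemma}\label{l:Hardy}
Let $v\in L^1(\ga)$ and $w\in L^1$. For integers $q,l\ge1$,
\begin{align}
\sum_{j=0}^q\norm{\wx^{q-j}\nabla^jv}1&\lesssim\norm v1+\norm{\nabla^qv}1,\label{GH}\\
\norm{\wx^{l-1}w}{L^1}&\le\norm{\wx^l\nabla w}{L^1}.\label{EH}
\end{align}
If $\int v\wrt\ga=0$, then $\norm{\wx v}1\lesssim\norm{\nabla v}1$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{GH} controls the norm of $v$ in $W^{q,1}(B(0,2))$. Using a cut-off function, we may thus assume that $v=0$ in $B(0,1)$. For $\rho\ge1$ one has $\int_\rho^\infty r^{n+d}\e^{-r^2}\wrt r\lesssim\rho^{n+d-1}\e^{-\rho^2}$. Integration along rays then gives $\norm{|x|^{n+1}\nabla^jv}1\lesssim\norm{|x|^n\nabla^{j+1}v}1$, and \eqref{GH} follows by iteration. For \eqref{EH}, use that $|w(\rho\theta)|\le\int_\rho^\infty|\nabla w(r\theta)|\wrt r$ on almost every ray, and apply Fubini's theorem. The last assertion follows from \eqref{GH} and the Gaussian Poincar\'e inequality $\norm v1\lesssim\norm{\nabla v}1$ \cite{Pi}.
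\end{proof}

\section{Statements of results}\label{s:res}

Throughout, $p$ and $q$ are nonnegative integers and $k=p+q\ge1$. A \emph{word of type} $(p,q)$ is a product $W$, in any order, of $p$ factors from $\partial_1^*,\dots,\partial_d^*$ and $q$ factors from $\partial_1,\dots,\partial_d$. The operators $WJ^k$ are the \emph{Riesz transforms of type} $(p,q)$. They are bounded on $L^2(\ga)$, and they map $L^1(\ga)$ continuously into the distributions. By \eqref{mult} and \eqref{comm}, those of type $(0,k)$ satisfy the same estimates into $L^1(\ga)$ as the usual transforms $\nabla^kM(\cL)^k$. For $f,v\in L^1(\ga)$, we put
\[
\cR_{p,q}(f)=\sum_{W\text{ of type }(p,q)}\norm{WJ^kf}1,\qquad
\Omega_{p,q}(v)=\sum_\nu m_\nu^{-k}\inf_{\deg\Pi<p}\int_{B_\nu}|\ga v-\Pi|\wrt x .
\]
The infimum is over polynomials $\Pi$, and for $p=0$ only $\Pi=0$ is allowed. Thus
\[
\Omega_{0,k}(v)\sim\norm{\wx^kv}1 .
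\]

\begin{theorem}\label{t:main}
For all $d\ge1$ and $f\in L^1(\ga)$,
\[
\norm f{\fh}+\cR_{p,q}(f)\ \sim\ \norm f{\fh}+\Omega_{p,q}(J^kf).
\]
If $k$ is odd, both sides are also equivalent to $\norm f1+\cR_{p,q}(f)$.
\end{theorem}

For the operators of \cite{MMS1}, the result takes the following form.

\begin{theorem}\label{t:four}
Let $(T_i)$ be one of the four first-order families. For $f\in L^2(\ga)$,
\[
\norm f1+\sum_{i=1}^d\norm{T_if}1\ \sim\ \norm f{\fh}+N_T(f),
\]
where $N_T(f)$ is given by the table
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$R_i$&$S_i$&$R_i^*$&$S_i^*$\\ \hline\hline
$\norm{\wx M(\cL)f}1$&$\norm{\wx M(\cL-1)f}1$&$\Omega_{1,0}(Jf)$&$\Omega_{1,0}(M(\cL)f)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Let $\fX_k$ be the Banach space of those $f$ for which
\[
\norm f{\fX_k}=\norm f{\fh}+\norm{\wx^kJ^kf}1<\infty .
\]
By Theorem~\ref{t:main}, it consists of all $f\in\fh(\ga)$ with $\nabla^kJ^kf\in L^1(\ga)$. A \emph{$k$-bump} is a function $b\in W^{k,2}(\BR^d)$, supported in an admissible ball $B$, with $\norm{\nabla^kb}2\le\ga(B)^{-1/2}$.

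\begin{theorem}\label{t:atomic}
The following hold in every dimension.
\begin{enumerate}
\item[(i)] A function $f$ is in $\fX_k$ if and only if $f=\sum_j\la_j(\cL+1)^{k/2}b_j$ in $L^1(\ga)$, with $k$-bumps $b_j$ and $\sum|\la_j|<\infty$. The infimum of $\sum|\la_j|$ is an equivalent norm.
\item[(ii)] The space \eqref{HR} equals $\fX_1$, and $\norm f1+\sum_i\norm{R_if}1\sim\norm f{\fX_1}$.
\item[(iii)] Some $f\in\fX_1$ cannot be written as $\sum f_j$, with each $f_j$ supported in an admissible ball and $\sum\norm{f_j}{\fX_1}<\infty$.
\end{enumerate}
\end{theorem}

By (iii), no choice of size and cancellation conditions for atoms in admissible balls will produce the space \eqref{HR}. In particular, the space of \cite{Br} is a proper subspace of it.

Next comes the extension of the main theorem of \cite{MMS1}.

\begin{theorem}\label{t:table}
Let $B$ be an admissible ball and $\xi=\langle c_B\rangle$. Then
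\begin{equation}\label{rate}
1+\sup\{\cR_{p,q}(a):a\text{ is an atom in }B\}\ \sim\ 1+r_B\,\omega(\xi),
\end{equation}
with $\omega$ as in the table below. The last two columns give the exact conditions under which all Riesz transforms of type $(p,q)$ are bounded.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
&$\omega(\xi)$&$H^1(\ga)\to L^1(\ga)$&$\fh(\ga)\to L^1(\ga)$\\ \hline\hline
$d=1$&$\xi^{q-p-1}$&$q\le p+2$&$q\le p$\\ \hline
$d\ge2$&$\xi\log\xi\ \ (q=1)$,\quad $\xi^q\ \ (q\ne1)$&$q=0$&never\\ \hline
\end{tabular}
\end{center}
In \eqref{rate}, one may replace $\cR_{0,1}(a)$ by $\sum\norm{R_ia}1$ or $\sum\norm{S_ia}1$, and $\cR_{1,0}(a)=\sum\norm{R_i^*a}1$ by $\sum\norm{S_i^*a}1$.
\end{theorem}

For $d\ge2$, the $R_i$ and the $S_i$ are thus uniformly bounded on the atoms in a family of admissible balls exactly when $r_B=O(1/(\xi\log\xi))$ in that family.

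\begin{corollary}
If $d=1$, then
\begin{align*}
\fh(\ga)&=\{f\in L^1(\ga):R_1^*f\in L^1(\ga)\},\\
H^1(\ga)=\fX_2&=\{f\in L^1(\ga):R_1^*f\in L^1(\ga),\ \partial_1^2J^2f\in L^1(\ga)\}.
\end{align*}
\end{corollary}

\begin{proof}
Theorems~\ref{t:main} and~\ref{t:table} give everything except the inclusion $\fX_2\subset H^1(\ga)$. If $b$ is a $2$-bump, then $\cL b$ is a bounded multiple of an atom, and $\norm b{H^1(\ga)}\lesssim1$ by Lemma~\ref{l:loc}, \eqref{Sob} and \eqref{Fried} below. Now apply Theorem~\ref{t:atomic}(i).
\end{proof}

Duality gives the results at the other endpoint. We regard the dual $\mathfrak{bmo}(\ga)$ of $\fh(\ga)$ as a subspace of $L^2(\ga)$.

\begin{corollary}
The adjoints of the transforms of type $(p,q)$ are all bounded from $L^\infty$ to $BMO(\ga)$ if and only if $q=0$, or $d=1$ and $q\le p+2$. In every dimension,
\[
L^\infty+\sum_{i=1}^dR_i^*L^\infty=\mathfrak{bmo}(\ga)+J\bigl(\wx L^\infty\bigr).
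\]
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{t:table} and \cite[Lemma 7.1]{MMS1}. By the Hahn--Banach theorem, the two sides of the equality consist of the functionals on $L^2(\ga)$ that are continuous for the two norms in Theorem~\ref{t:atomic}(ii).
\end{proof}

\begin{remark}
The last statement of Theorem~\ref{t:main} fails for even $k$. Take $v=\chi(x)w(x_1)$, where $\chi$ is a cut-off function at $0$, and $w^{(k)}\ge0$ is integrable but not in $L\log L$ near $0$. Then $f=(\cL+1)^{k/2}v$ and its transforms of order $k$ are integrable, but $f\notin\fh(\ga)$. We also point out a limitation of our results: when $p\ge1$ and $d\ge2$, we have the exact criterion of Theorem~\ref{t:main}, but no atomic decomposition.
\end{remark}

\section{Comparison with the Euclidean Bessel potential}\label{s:key}

Let $v\in L^1(\ga)$ and $u=\ga v$. The choice $\Pi=0$ and Poincar\'e's inequality in $B_\nu$ give
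\begin{equation}\label{Omin}
\Omega_{p,q}(v)\lesssim\min\bigl(\norm{\wx^ku}{L^1},\ \norm{\wx^q\nabla^pu}{L^1}\bigr).
\end{equation}
There is a converse.

\begin{lemma}\label{l:split}
One can write $u=u'+u''$ with $u',u''\in L^1$ and
\[
\norm{\wx^ku'}{L^1}+\norm{\wx^q\nabla^pu''}{L^1}\lesssim\Omega_{p,q}(v).
\]
\end{lemma}

\begin{proof}
Assume that $\Omega_{p,q}(v)<\infty$, let $\Pi_\nu$ be minimising polynomials, and put $u''=\sum\chi_\nu\Pi_\nu$. The estimate for $u'=\sum\chi_\nu(u-\Pi_\nu)$ is immediate. In $\frac34B_\nu$ we have $\nabla^pu''=\nabla^p\sum_\mu\chi_\mu(\Pi_\mu-\Pi_\nu)$. For each $\mu$ that contributes, $B_\mu\cap B_\nu$ contains a ball of radius $\sim m_\nu$. All norms on the polynomials of degree less than $p$ are equivalent, so the $\mu$th term has $L^1$ norm
\[
\lesssim m_\nu^{-p}\bigl(\norm{u-\Pi_\mu}{L^1(B_\mu)}+\norm{u-\Pi_\nu}{L^1(B_\nu)}\bigr).
\]
Multiply by $m_\nu^{-q}$ and sum.
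\end{proof}

The following proposition is the main step. It says that in each rescaled ball $J^k$ acts like $\Lambda^{-k}$, and that $\norm f1$ and $\Omega_{p,q}(J^kf)$ control the sum of the errors.

\begin{proposition}\label{p:key}
Let $f\in L^1(\ga)$, $g=\ga f$, $u=\ga J^kf$ and $|\alpha|=p$. Then
\[
\sum_\nu\bigl\Vert m_\nu^{-q}\Lambda^q(\partial^\alpha u)_\nu-\partial^\alpha\Lambda^{-p}g_\nu\bigr\Vert_{h^1}
\lesssim\norm f1+\Omega_{p,q}(J^kf).
\]
\end{proposition}

We begin with kernel estimates. Fix $N=k+3d$, and set
\[
[w]_\nu=\sum_{j=0}^{k+1}m_\nu^j\norm{\nabla^jw}{L^1(B_\nu)},\qquad
\Gamma_\nu(\theta,y)=[G_{\theta m_\nu^2}(\cdot,y)]_\nu,\qquad
\delta_\nu(y)=\frac{|y-c_\nu|}{m_\nu}.
\]

\begin{lemma}\label{l:ker}
There is a constant $K\ge2$ such that for all $y$
\begin{alignat}{2}
\sum_{\nu:\,\delta_\nu(y)\ge K}\Gamma_\nu(\theta,y)&\lesssim1,&\qquad&0<\theta\le1,\label{K1}\\
\sum_\nu\Gamma_\nu(\theta,y)&\lesssim\theta^{3d},&&\theta\ge1,\label{K2}\\
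\sum_\nu m_\nu^{-l}\,\Gamma_\nu(\theta,y)&\lesssim\langle y\rangle^l,&&1\le\theta\le N,\quad 0\le l\le k.\label{K3}
\end{alignat}
\end{lemma}

\begin{proof}
Suppose that $\delta_\nu(y)\le R$, where $R\ge1$. By \eqref{slow}, $m(y)/2R\le m_\nu\le2R\,m(y)$, and so $B_\nu\subset B(y,4R^2m(y))$. Comparing volumes, we find that
\begin{equation}\label{count}
\#\{\nu:\delta_\nu(y)\le R\}\lesssim R^{3d}.
\end{equation}

Let $t=\theta m_\nu^2$. If $\theta\ge1$, then $s_t\gtrsim m_\nu$, and \eqref{Pt} gives $\Gamma_\nu(\theta,y)\lesssim1$. For $x\in B_\nu$ one has $|x|\le2/m_\nu$, so that
\[
|x-\e^{-t}y|\ge\e^{-t}|x-y|-t|x|\ge m_\nu\bigl(\e^{-t}(\delta_\nu(y)-1)-2\theta\bigr).
\]
If $t\le N$ and $\delta_\nu(y)\ge K\max(1,\theta)$ with $K$ large, this is at least $c\,m_\nu\delta_\nu(y)$. Since then $s_t^2\sim\theta m_\nu^2$, we obtain in this case
\begin{equation}\label{decay}
\Gamma_\nu(\theta,y)\lesssim(1+\theta^{-1/2})^{k+1}\,\e^{-c\delta_\nu(y)^2/\theta}\lesssim\e^{-c\delta_\nu(y)/2}.
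\end{equation}
Together with \eqref{count}, these estimates give \eqref{K1}. They also give \eqref{K3}, because $m_\nu^{-1}\lesssim\langle y\rangle(1+\delta_\nu(y))$. In \eqref{K2}, the terms to which \eqref{decay} does not apply have $\delta_\nu(y)<K\theta$ or $\theta m_\nu^2>N$, and the latter condition implies $\delta_\nu(0)\le m_\nu^{-2}\le\theta$. By \eqref{count} there are $O(\theta^{3d})$ such terms, and each is $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Write $D_\nu w=m_\nu^{-q}\Lambda^q(\partial^\alpha w)_\nu$. By \eqref{Sob},
\begin{equation}\label{Dnu}
\norm{D_\nu w}{h^1}\lesssim\min\bigl(m_\nu^{-k}[w]_\nu,\ m_\nu^{-q}[\partial^\alpha w]_\nu\bigr).
\end{equation}
Let $Q_t=\e^{-t}P_t$, so that $u=\int_0^\infty\kappa_k(t)Q_tg\wrt t$, and let $\tau=m_\nu^2$. The semigroup property gives
\[
(1-Q_\tau)^Nu=m_\nu^k\int_0^\infty\kappa(\theta)\,Q_{\theta\tau}g\wrt\theta,\qquad
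\kappa(\theta)=\sum_{j=0}^N(-1)^j\binom Nj\kappa_k(\theta-j).
\]
The function $\kappa$ is locally integrable, equals $\kappa_k$ in $(0,1)$, and is $O(\theta^{k/2-1-N})$ at infinity. For each $\nu$ we thus have a splitting $u=U_1+U_2+U_3$, where
\[
U_1=m_\nu^k\int_0^1\kappa_k(\theta)Q_{\theta\tau}g\wrt\theta,\qquad
U_2=m_\nu^k\int_1^\infty\kappa(\theta)Q_{\theta\tau}g\wrt\theta,
\]
and $U_3$ is a fixed linear combination of $Q_{j\tau}u$, $j=1,\dots,N$.

From \eqref{Dnu} and \eqref{K2},
\[
\sum_\nu\norm{D_\nu U_2}{h^1}\lesssim\norm g{L^1}\int_1^\infty|\kappa(\theta)|\,\theta^{3d}\wrt\theta\lesssim\norm f1 .
\]
For $U_3$, we split $u$ as in Lemma~\ref{l:split} and use $\partial^\alpha P_t=\e^{pt}P_t\partial^\alpha$. Then \eqref{Dnu} and \eqref{K3} give
\[
\sum_\nu\norm{D_\nu U_3}{h^1}
\lesssim\sum_{j=1}^N\sum_\nu\bigl(m_\nu^{-k}[P_{j\tau}u']_\nu+m_\nu^{-q}[P_{j\tau}\partial^\alpha u'']_\nu\bigr)
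\lesssim\Omega_{p,q}(J^kf).
\]

It remains to consider $U_1$. Take a cut-off function $\eta$, supported in $B(0,2K)$ and equal to $1$ in $B(0,K)$. Let $U_0$ be defined like $U_1$, but with $g(y)$ replaced by $\eta((y-c_\nu)/m_\nu)g(y)$. By \eqref{Dnu} and \eqref{K1}, $\sum_\nu\norm{D_\nu(U_1-U_0)}{h^1}\lesssim\norm f1$.

Let $\tilde g$ be the restriction of $m_\nu^dg(c_\nu+m_\nu z)$ to $|z|\le2K$. Expressing $G_t$ by its Fourier transform in $x$, we find that $m_\nu^{d-k}U_0(c_\nu+m_\nu z)=A\tilde g(z)$. Here $A$ is the operator with kernel $(2\pi)^{-d}\int\e^{i(z-z')\cdot\zeta}\sigma(z',\zeta)\wrt\zeta$, where
\begin{gather*}
\sigma(z',\zeta)=\eta(z')\int_0^1\kappa_k(\theta)\,\e^{E_1}\wrt\theta,\\
E_1=-\theta\tau+i\,\frac{1-\e^{-\theta\tau}}\tau\,(m_\nu c_\nu+\tau z')\cdot\zeta-\frac{1-\e^{-2\theta\tau}}{4\tau}\,|\zeta|^2 .
\end{gather*}
We compare $E_1$ with $E_0=-\theta(1+|\zeta|^2/2)$, recalling that $\theta$, $\tau$ and $m_\nu|c_\nu|$ are at most $1$. As polynomials in $z'$ and $\sqrt\theta\,\zeta$, both $E_0$ and $E_1$ have bounded coefficients, and those of $E_1-E_0$ are $O(\sqrt\theta)$. The real parts of $E_0$ and $E_1$ are at most $-c\theta|\zeta|^2$. Therefore, with a smaller $c$,
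\[
\bigl|\partial_{z'}^\beta\partial_\zeta^\mu(\e^{E_1}-\e^{E_0})\bigr|\le C_{\beta,\mu}\,\theta^{(1+|\mu|)/2}\,\e^{-c\theta|\zeta|^2},\qquad|z'|\le2K .
\]
The integral of the right-hand side against $\kappa_k$ over $(0,1)$ is $O((1+|\zeta|)^{-k-1-|\mu|})$. Further, $\int_0^1\kappa_k(\theta)\e^{E_0}\wrt\theta$ differs from $(1+|\zeta|^2/2)^{-k/2}$ by a Schwartz function. So $A-\Lambda^{-k}\eta$ has order $-k-1$, uniformly in $\nu$.

With $\tilde\chi(z)=\chi_\nu(c_\nu+m_\nu z)$ we have $g_\nu=\tilde\chi\eta\tilde g$, and hence
\[
D_\nu U_0-\partial^\alpha\Lambda^{-p}g_\nu=\bigl(\Lambda^q\tilde\chi\,\partial^\alpha A-\partial^\alpha\Lambda^{-p}\tilde\chi\eta\bigr)\tilde g .
\]
The principal symbols cancel, so the operator in parentheses has order $-1$, uniformly in $\nu$. The $h^1$ norm of this expression is therefore $\lesssim\norm g{L^1(2KB_\nu)}$. The bounded overlap of the balls $2KB_\nu$ completes the proof.
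\end{proof}

\section{The two-sided estimates}\label{s:char}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $g=\ga f$ and $u=\ga J^kf$, and put
\[
Z=\sum_{j=p}^k\norm{\wx^{k-j}\nabla^ju}{L^1}\sim\sum_{|\alpha|=p}\sum_\nu m_\nu^{-q}\norm{(\partial^\alpha u)_\nu}{W^{q,1}},
\]
where we used \eqref{locW}. We first show that
\begin{equation}\label{Z}
\norm f1+\cR_{p,q}(f)\sim\norm f1+Z .
\end{equation}
This is clear if $q=0$. If $q\ge1$, we apply \eqref{GH} to $\partial^{*\alpha}J^kf=\pm\ga^{-1}\partial^\alpha u$ for $|\alpha|=p$. With \eqref{lower} and Leibniz' rule, this gives $Z\lesssim\norm f1+\cR_{p,q}(f)$.

Conversely, $\ga WJ^kf$ is obtained from $u$ by applying $p$ factors $-\partial_i$ and $q$ factors $\partial_i+2x_i$. It is thus a linear combination of terms $x^\mu\partial^\beta u$ with $|\mu|+|\beta|\le k$ and $|\mu|-|\beta|\le q-p$. If $|\beta|\ge p$, such a term is controlled by $Z$ directly. If $|\beta|<p$, then \eqref{lower} allows us to apply \eqref{EH} $p-|\beta|$ times. This bounds the term by $\norm{\wx^{|\mu|+p-|\beta|}\nabla^pu}{L^1}\le Z$, and \eqref{Z} is proved.

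The operators $\partial^\alpha\Lambda^{-p}$ with $|\alpha|=p$ and $\partial^\beta\Lambda^{-q}$ with $|\beta|\le q$ are bounded on $h^1$. So Proposition~\ref{p:key} and Lemma~\ref{l:loc} give
\begin{equation}\label{upper}
Z\lesssim\sum_{|\alpha|=p}\sum_\nu m_\nu^{-q}\norm{\Lambda^q(\partial^\alpha u)_\nu}{h^1}\lesssim\norm f{\fh}+\Omega_{p,q}(J^kf).
\end{equation}
Also $\Omega_{p,q}(J^kf)\lesssim Z$, by \eqref{Omin}. This proves the first assertion.

Now apply $\partial^\beta\Lambda^{-q}$, with $|\beta|=q$, to the differences in Proposition~\ref{p:key}. We get
\[
\sum_\nu\norm{\partial^\mu\Lambda^{-k}g_\nu}{L^1}\lesssim\norm f1+Z
\]
for $\mu=\alpha+\beta$, that is, for all $|\mu|=k$. The same holds for $|\mu|<k$, since $\partial^\mu\Lambda^{-k}$ is then bounded on $L^1$. If $k$ is odd, $\partial_i\Lambda^{k-1}$ is a differential operator, so $\partial_i\Lambda^{-1}$ is a linear combination of these operators $\partial^\mu\Lambda^{-k}$. By \eqref{Gold} and Lemma~\ref{l:loc}, $\norm f{\fh}\lesssim\norm f1+Z$, which is the second assertion.
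\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
The case of $R_i^*=\partial_i^*J$ is contained in Theorem~\ref{t:main}. In the other cases, $(T_if)=DV$ with $V=M(\cL+n)f$, where $n=0$ for $R_i$ and $S_i^*$, and $n=-1$ for $S_i$. For $R_i$ and $S_i$, we have $D=\nabla$ and set $\Omega=\Omega_{0,1}$. For $S_i^*$, we have $D=(\partial_i^*)$ and set $\Omega=\Omega_{1,0}$. Since $V$ has mean zero, Lemma~\ref{l:Hardy} and \eqref{Omin} show that $\Omega(V)\lesssim\norm{DV}1$. We claim that
\begin{equation}\label{pert}
\norm{D(Jf-V)}1+\Omega(Jf-V)\lesssim\norm f1+\Omega(V).
\end{equation}
Given this, Theorem~\ref{t:main} yields the result, since
\begin{align*}
\norm f1+\norm{DV}1&\sim\norm f1+\norm{DJf}1+\Omega(V)\\
&\sim\norm f{\fh}+\Omega(Jf)+\Omega(V)\sim\norm f{\fh}+\Omega(V).
\end{align*}

To prove \eqref{pert} for $D=\nabla$, put $\beta=1-n$. Then $Jf=\Pi+(1-\beta J^2)^{1/2}V$, where $\Pi=\sum_{j\le-n}J\cP_jf$ is a polynomial of degree at most $1$. The series $(1-z)^{1/2}=1+\sum_{l\ge1}a_lz^l$ has summable coefficients, and it leads to
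\begin{equation}\label{mu}
Jf-V-\Pi=\int_0^\infty\mu_\beta(t)\,\e^{-t(\cL+n)}V\wrt t,\qquad
\mu_\beta(t)=\sum_{l\ge1}a_l\,\frac{\beta^lt^{l-1}\e^{-\beta t}}{(l-1)!}.
\end{equation}
The function $\mu_\beta$ is bounded and integrable. Call the integral $w$. As $n\ge-1$, \eqref{grad} gives $\norm{\nabla w}1\lesssim\Omega(V)$. Since $w$ has mean zero, also $\norm{\wx w}1\lesssim\Omega(V)$. Then $\norm\Pi1\lesssim\norm f1+\Omega(V)$, and \eqref{pert} follows because $\Pi$ lies in a finite-dimensional space.

For $S_i^*$, let $\psi(t)=(\e^{-t}-1)\kappa_1(t)+\kappa_1(t-1)$. Then $\int_0^\infty|\psi(t)|s_t^{-1}\wrt t<\infty$, and by computing the Laplace transform of $\psi$ one finds that
\[
Jf-V=\int_0^\infty\psi(t)\,\e^{-t\cL}f\wrt t-\e^{-\cL}V .
\]
Split $\ga V=u'+u''$ as in Lemma~\ref{l:split}. By \eqref{Pt},
\[
\norm{\nabla(\ga(Jf-V))}{L^1}\lesssim\norm f1+\norm{\nabla P_1u'}{L^1}+\norm{P_1\nabla u''}{L^1}\lesssim\norm f1+\Omega(V).
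\]
In view of \eqref{Omin}, this proves \eqref{pert}.
\end{proof}

\section{Decomposition into bumps}\label{s:atomic}

Here we prove parts (i) and (ii) of Theorem~\ref{t:atomic}.

Let $b$ be a $k$-bump in $B$, and let $f=(\cL+1)^{k/2}b$. We first show that $\norm f{\fX_k}\lesssim1$. In $B$ one has $\wx\lesssim1/r_B$, and Friedrichs' inequality gives
\begin{equation}\label{Fried}
\norm{\nabla^jb}2\lesssim r_B^{k-j}\ga(B)^{-1/2},\qquad 0\le j\le k .
\end{equation}
Hence $\norm{\wx^kJ^kf}1+\norm{\nabla^kJ^kf}1\lesssim1$.

If $k$ is even, $f-b$ is a bounded multiple of an atom in $B$. Also $\norm b{\fh}\lesssim1$ by Lemma~\ref{l:loc} and \eqref{Sob}, and we are done.

If $k$ is odd, it suffices by Theorem~\ref{t:main} to bound $\norm f1$. Since $(\cL+1)^{(k-1)/2}b$ is a bounded multiple of a $1$-bump, we may take $k=1$. Then $\norm f2^2=\norm b2^2+\frac12\norm{\nabla b}2^2\lesssim\ga(B)^{-1}$, which takes care of the integral over $2B$. Outside $B$,
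\begin{equation}\label{tail}
\ga f=-\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}\,\e^{-t}P_t(\ga b)\wrt t .
\end{equation}
For $y\in B$ and $t\le r_B^2$ we have $\int|x-y|^2G_t(x,y)\wrt x\lesssim t+t^2|y|^2\lesssim t$. So Chebyshev's inequality gives
\[
\int_{(2B)^c}|f|\wrt\ga\lesssim\norm b1\int_0^\infty t^{-3/2}\min(1,t/r_B^2)\wrt t\lesssim\frac{\norm b1}{r_B}\lesssim1 .
\]

For the converse, let $f\in\fX_k$ and $u=\ga J^kf$. By \eqref{upper} with $p=0$,
\[
\sum_\nu\norm{\Lambda^k(m_\nu^{-k}u_\nu)}{h^1}\lesssim\norm f{\fX_k}.
\]
We decompose each of these functions into $h^1$-atoms $a$ \cite{G}. Such an atom is supported in a ball $B(z_0,\rho)$ with $\rho\le1$ and is bounded by $\rho^{-d}$. If $\rho<1$, its moments up to order $k$ can be assumed to vanish. Fix $\psi\in C_c^\infty(B(0,2))$ equal to $1$ in $B(0,1)$. Then $m_\nu^{-k}u_\nu$ is the corresponding sum of functions $\psi\Lambda^{-k}a$.

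Call $w\in W^{k,2}$ a \emph{piece} if it is supported in a ball of radius $R\le1/4$ which meets $B(0,2)$, and $\norm{\nabla^kw}{L^2}\le R^{-d/2}$. We claim that $\psi\Lambda^{-k}a$ is a finite combination of pieces, with coefficients whose moduli have a bounded sum. If $\rho\ge1/16$, this function is bounded in $W^{k,2}$, and a fixed partition of unity suffices. Otherwise, we have for $0\le j\le k$
\begin{gather*}
\norm{\nabla^j\Lambda^{-k}a}{L^2}\lesssim\rho^{k-j-d/2},\\
|\nabla^j\Lambda^{-k}a(z)|\lesssim\rho^{k+1}|z-z_0|^{-d-j-1},\qquad|z-z_0|\ge2\rho .
\end{gather*}
The first estimate follows from Plancherel's theorem, since $|\hat a(\zeta)|\lesssim(\rho|\zeta|)^k$. The second follows from Taylor's formula, since the derivatives of order $l>k$ of the kernel of $\Lambda^{-k}$ are $O(|z|^{k-d-l})$. Now cut $\psi\Lambda^{-k}a$ by a smooth dyadic partition of unity centred at $z_0$. The part in $B(z_0,4\rho)$ is a bounded multiple of a piece. The part in an annulus $|z-z_0|\sim2^l\rho$ inside $B(z_0,1/4)$ is $O(2^{-l(k+1)})$ times a piece. The remainder is bounded in $W^{k,2}$. This proves the claim.

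If $w$ is a piece, then $\ga(x)^{-1}m_\nu^{k-d}\,w((x-c_\nu)/m_\nu)$ is a bounded multiple of a $k$-bump, by \eqref{slow} and Friedrichs' inequality. Undoing the rescaling and summing over $\nu$, we get $J^kf=\sum\la_jb_j$ with $\sum|\la_j|\lesssim\norm f{\fX_k}$. By the first part of the proof, $\sum\la_j(\cL+1)^{k/2}b_j$ converges in $\fX_k$. Its sum is $f$, because $J^k$ is injective. This proves (i).

By (i), $L^2(\ga)\cap\fX_1$ is dense in $\fX_1$. On this subspace, the norms in (ii) are equivalent by Theorem~\ref{t:main}, \eqref{mult} and \eqref{comm}. So $\fX_1$ is contained in \eqref{HR}, and the equivalence holds on $\fX_1$. Conversely, suppose that $f$ and all $h_i=R_if$ are in $L^1(\ga)$. Differentiating \eqref{mu} with $n=0$, we get
\[
\partial_iJf=h_i+\int_0^\infty\mu_1(t)\,R_i\e^{-t\cL}f\wrt t,\qquad R_i\e^{-t\cL}f=\e^{-t}\e^{-t\cL}h_i .
\]
Indeed, these identities hold for $f\in L^2(\ga)$, and they extend to $L^1(\ga)$ by continuity when tested against a Schwartz function. Thus $\nabla Jf\in L^1(\ga)$, and Theorem~\ref{t:main} shows that $f\in\fX_1$. This proves (ii).

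\section{Boundedness results}\label{s:bdd}

We now prove the upper estimates in Theorem~\ref{t:table}. The transforms are continuous from $L^1(\ga)$ to the distributions, so uniform bounds on atoms imply boundedness on the atomic spaces.

Let $a$ be an atom in $B$, and recall that $r_B\,\xi\lesssim1$. By \eqref{Pt} and the cancellation of $a$,
\begin{equation}\label{canc}
\norm{\wx^kP_t(\ga a)}{L^1}\lesssim\xi^k,\qquad
\norm{\wx^q\nabla^pP_t(\ga a)}{L^1}\lesssim r_B\,\xi^q\,\e^{-t}s_t^{-p-1}.
\end{equation}
We use the first estimate for $t<\xi^{-2}$ and the second for $t>\xi^{-2}$. Then \eqref{Omin} gives
\[
\Omega_{p,q}(J^ka)\lesssim1+r_B\,\xi^q\Bigl(1+\int_{\xi^{-2}}^1t^{(q-3)/2}\wrt t\Bigr).
\]
This is $\lesssim1$ for $q=0$, $\lesssim1+r_B\,\xi\log\xi$ for $q=1$, and $\lesssim1+r_B\,\xi^q$ for $q\ge2$. By Theorem~\ref{t:main}, the upper estimate stated for $d\ge2$ holds in all dimensions.

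To pass to $R_i$, $S_i$ and $S_i^*$, we show that
\begin{equation}\label{shift}
\norm{\wx(M(\cL+n)a-Ja)}1\lesssim r_B\,\xi\lesssim1,\qquad n=0,-1 .
\end{equation}
Since $\Omega_{1,0}\le\Omega_{0,1}$, the last statement of Theorem~\ref{t:table} will then follow from \eqref{rate} and Theorems~\ref{t:main} and~\ref{t:four}. We have
\[
M(\cL)a=\int_0^\infty\kappa_1(t)\,\e^{-t\cL}a\wrt t,\qquad
M(\cL-1)a=\int_0^\infty\kappa_1(t)\,(\e^t\e^{-t\cL}a-\cP_1a)\wrt t .
\]
The second estimate in \eqref{canc}, with $(p,q)=(0,1)$, gives \eqref{shift} for $n=0$. It also handles the range $t<1$ for $n=-1$, because $\e^t-\e^{-t}=O(t)$ and $\norm{\wx\cP_1a}1\lesssim r_B$. For $t\ge1$, write
\[
\ga(x)\,(\e^t\e^{-t\cL}a-\cP_1a)(x)=\int\bigl(\e^tG_t(x,y)-2\,x\cdot y\,\ga(x)\bigr)\,a(y)\wrt\ga(y).
\]
The $y$-gradient of this kernel is $\nabla\ga(x)-\nabla_xG_t(x,y)$. Now $G_t(\cdot,y)$ is $\ga$ dilated by $s_t=1+O(\e^{-2t})$ and translated by $\e^{-t}y$. So for $y\in B$, the gradient has norm $\lesssim\e^{-t}\xi$ in $L^1(\wx\wrt x)$. The cancellation of $a$ then completes the proof of \eqref{shift}.

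\medskip
Now let $d=1$, and put $n=q-p$. We use $\partial^*\partial=2\cL$ and $\partial\partial^*=2(\cL+1)$ to shorten a word $W$ of type $(p,q)$. If $n\ge0$, this gives
\[
WJ^k=\Pi(\cL)(\cL+n+1)^{-p}\,\partial^nJ^n,\qquad\deg\Pi=p,
\]
and the factor in front of $\partial^nJ^n$ is bounded on $L^1(\ga)$. If $l=-n>0$, then $WJ^k$ is a linear combination of the operators $\partial^{*l}J^{l+2j}$, $0\le j\le q$. Those with $j\ge1$ are bounded on $L^1(\ga)$ by \eqref{lower}, and we have seen that $\partial^{*l}J^l$ maps $H^1(\ga)$ into $L^1(\ga)$. So it only remains to prove that
\begin{alignat}{2}
\norm{\partial^nJ^na}1&\lesssim1+r_B\,\xi^{n-1}&\qquad&\text{for atoms $a$ in $B$ and $n\ge0$,}\label{one}\\
\norm{\partial^{*l}J^la}1&\lesssim1&&\text{for global atoms $a$ in $B$ and $l\ge1$.}\label{two}
\end{alignat}

For \eqref{one}, write $a=\partial^*b$, where $b(x)=-\ga(x)^{-1}\int_{-\infty}^xa\wrt\ga$. Then $b$ is supported in $B$, and $|b|\le1/\ga$. Hence $xb$ is a bounded multiple of a global atom, and $\norm{xb}1\lesssim r_B\,\xi$. Since $\partial b=2xb-a$, the function $b$ is a bounded multiple of a $1$-bump. The case $n=0$ is trivial. For $n=1$, we have $\partial Ja=2(\cL+1)(\cL+2)^{-1/2}b$, and we use \eqref{mult} and Theorem~\ref{t:atomic}(i). For $n\ge2$, the commutation rules give
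\[
\partial^nJ^na=2\,\frac{\cL+n}{\cL+n+1}\Bigl(\frac{\cL+n-1}{\cL+n+1}\Bigr)^{n/2-1}\partial^{n-2}J^{n-2}(2xb-a).
\]
By Theorem~\ref{t:main} and \eqref{Pt}, or trivially if $n=2$, we have $\norm{\partial^{n-2}J^{n-2}(xb)}1\lesssim1+r_B\,\xi^{n-1}$. Now \eqref{one} follows by induction.

In \eqref{two} we may assume that $\xi$ is large, since otherwise boundedness on $L^2(\ga)$ suffices. Here and below, $\phi$ denotes the function $r_B^{-d}\phi_0((x-c_B)/r_B)$, where $\phi_0\ge0$ is a fixed smooth function with integral $1$, supported in the unit ball. For a small $c$, the function $b=c\,r_B^l\,\phi/\ga$ is an $l$-bump. Its derivative $\partial^lb$ is a global atom, and
\[
\Bigl|\int\partial^lb\wrt\ga\Bigr|=\Bigl|\int b\,H_l\wrt\ga\Bigr|\sim(r_B\,\xi)^l\sim1,
\]
where $H_l=\partial^{*l}1$ is the Hermite polynomial. So $a$ is the sum of bounded multiples of $\partial^lb$ and of an atom, and we may take $a=\partial^lb$. By \eqref{Pt}, the operator $\partial^{*l}\bigl(J^l-(\cL+l+1)^{-l/2}\bigr)$ is bounded on $L^1(\ga)$. Finally,
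\[
\partial^{*l}(\cL+l+1)^{-l/2}\partial^lb=\partial^{*l}\partial^lJ^{2l}\,(\cL+1)^{l/2}b .
\]
Here $\partial^{*l}\partial^lJ^{2l}$ is bounded on $L^1(\ga)$, being of type $(l,l)$. Theorem~\ref{t:atomic}(i) now gives \eqref{two}.

\section{Unboundedness results}\label{s:unb}

We first prove the lower estimates in Theorem~\ref{t:table}. We may assume that $\varrho=|c_B|$ is large. The span of the words of a given type is invariant under orthogonal maps, so we may also assume that $c_B=\varrho e_1$. For a small $c$, the functions $c\,r_B\,\ga^{-1}\partial_i\phi$ are atoms in $B$. If $B$ is maximal, $c\,\phi/\ga$ is a global atom.

Let $d=1$; only $n=q-p\ge1$ needs to be considered. Then
\[
\int\partial^q\partial^{*p}J^ka\wrt\ga=\int a\,J^k\partial^pH_q\wrt\ga=C_{p,q}\int a\,H_n\wrt\ga,\qquad C_{p,q}>0 .
\]
The modulus of this is $\sim r_B\,\xi^{n-1}$ for the atom above, and $\sim\xi^n$ for the global atom. This settles the case $d=1$.

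Let $d\ge2$. For $\la\in\{1,2\}$ and $0<h\le1$, set
\[
F_\la=\int_0^\infty\kappa_k(t)\,\e^{-\la t}P_t\phi\wrt t,\qquad
I_h=(\varrho\,\e^{-4h^2},\,\varrho\,\e^{-h^2}).
\]
We claim that, for a large constant $K$,
\begin{equation}\label{slab}
\int_{\{x_1\in I_h\}}|\partial_2^jF_\la|\wrt x\gtrsim h^{k-j},\qquad K/\varrho\le h\le1,\quad j\ge0 .
\end{equation}
To see this, integrate $\partial_2^jF_\la$ against $\e^{-ix_2/h}$ over the slab $\{x_1\in I_h\}$. The kernel $G_t$ is a product of one-dimensional kernels, so the result is
\[
\Bigl(\frac ih\Bigr)^j\int_0^\infty\kappa_k(t)\,\e^{-\la t}\,\e^{-s_t^2/(4h^2)}\int\exp\Bigl(-\frac{i\,\e^{-t}y_2}h\Bigr)\,\Theta_t(y)\,\phi(y)\wrt y\wrt t,
\]
where $\Theta_t(y)=\int_{\{x_1\in I_h\}}G_t(x,y)\wrt x\ge0$. Since $|y_2|\le r_B\le h$ in $B$, the complex exponential has real part at least $1/2$. If $2h^2<t<3h^2$ and $y\in B$, the point $\e^{-t}y_1$ lies in $I_h$, at a distance at least $c\varrho h^2-1/\varrho\ge(cK-1)h$ from the endpoints, whereas $s_t\le\sqrt6\,h$. For these $t$ and $y$, we thus have $\Theta_t(y)\ge1/2$ if $K$ is large. This proves \eqref{slab}.

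For $h=1,\frac12,\frac14,\dots$ the slabs are disjoint, and $\wx\gtrsim\xi$ in each of them. If $a=c\,r_B\,\ga^{-1}\partial_2\phi$, then $\ga J^ka=c\,r_B\,\partial_2F_2$. By \eqref{Z} and \eqref{slab},
\[
1+\cR_{p,q}(a)\gtrsim r_B\norm{\wx^q\partial_2^{p+1}F_2}{L^1}\gtrsim r_B\,\xi^q\sum_hh^{q-1}\gtrsim r_B\,\omega(\xi),
\]
the sum being over the dyadic $h$ in $[K/\varrho,1]$. For the global atom $a=c\,\phi/\ga$ we have $\ga J^ka=cF_1$, and the same argument gives $1+\cR_{p,q}(a)\gtrsim\xi^q\sum_hh^q$. This tends to infinity with $\xi$, for every $q\ge0$. Theorem~\ref{t:table} is proved.

\medskip
We turn to Theorem~\ref{t:atomic}(iii). Suppose that $f\in\fX_1$ is supported in an admissible ball $B$. Since $Jx_i=x_i/\sqrt2$, we have $\int x_if\wrt\ga=\sqrt2\int x_i\,Jf\wrt\ga$. It follows that $\langle c_B\rangle\,|\int f\wrt\ga|\lesssim\norm f{\fX_1}$. If $\psi\in C_c^\infty$ satisfies $|\psi|+|\nabla\psi|\le\wx$, then by subtracting $\psi(c_B)$ from $\psi$ we get
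\begin{equation}\label{test}
\Bigl|\int f\psi\wrt\ga\Bigr|\lesssim\norm f{\fX_1}.
\end{equation}
If (iii) were false, the open mapping theorem would provide, for every $f\in\fX_1$, a decomposition with $\sum\norm{f_j}{\fX_1}\lesssim\norm f{\fX_1}$. Then \eqref{test} would hold on all of $\fX_1$.

Let $B$ be the maximal ball with centre $\varrho e_1$, for a large $\varrho$. Take the $1$-bump $b=c\,\varrho^{-1}\phi/\ga$ and $f=(\cL+1)^{1/2}b$, so that $\norm f{\fX_1}\lesssim1$. Choose $\psi\ge0$ as above, supported in $B((\varrho-3)e_1,2)$ and equal to $c\varrho$ in $B((\varrho-3)e_1,1)$. For $5/2<\varrho t<7/2$, at least half of the mass of $P_t\phi$ lies in the latter ball. So \eqref{tail} gives
\[
-\int f\psi\wrt\ga\gtrsim\int_{5/(2\varrho)}^{7/(2\varrho)}t^{-3/2}\wrt t\sim\sqrt\varrho,
\]
which contradicts \eqref{test}. This completes the proof of Theorem~\ref{t:atomic}.

\begin{remark}\label{r:Portal}
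The Hardy space of \cite{Po} is the completion of $C_c^\infty$ in the norm $\norm{T_a^*f}1$, for a suitable $a>0$, where
\[
T_a^*f(x)=\sup\{|\e^{-t^2\cL}f(y)|:\ |y-x|<t<a\,m(x)\}.
\]
The $R_i$ cannot be bounded from this space to $L^1(\ga)$. To see this, take $f=\phi/\ga$, for the maximal ball $B$ with centre $\varrho e_1$, and allow constants to depend on $a$. For $y$ and $t$ as in the supremum, $\ga(y)\sim\ga(x)$ and $|y-\e^{-t^2}z|\ge c|x-z|-(1+a)t$ for all $z$. Therefore
\[
\ga(x)\,T_a^*f(x)\lesssim\sup_{t<a\,m(x)}t^{-d}\int\e^{-c|x-z|^2/t^2}\phi(z)\wrt z .
\]
This is $\lesssim r_B^{-d}$ in $2B$, and $\lesssim m(x)|x-c_B|^{-d-1}$ outside $2B$. Integrating separately over $|x|<\varrho/2$ and $|x|\ge\varrho/2$, we get $\norm{T_a^*f}1\lesssim1$. On the other hand, $R_1^*1=2x_1$, and so $\int R_1f\wrt\ga=2\int x_1\phi\wrt x\sim\varrho$. This example has no bearing on the equivalence of the maximal and quadratic norms, which is the main theorem of \cite{Po}.
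\end{remark}

\end{document}
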